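\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\sprEss}{r_{\ess}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Spectral gaps via finite rank approximation]{Spectral gaps for hyperbounded operators via finite rank approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	A theorem of Gl\"uck, which extends Miclo's solution of a problem of Simon and H{\o}egh-Krohn, says that a positive power-bounded operator $T$ on $L^p$ of a finite measure has essential spectral radius below $1$ as soon as its range lies in $L^q$ for some $q>p$. We give a short and elementary proof. It approximates the powers of $T$ by finite rank operators, using a change of density, Jensen's inequality and a finite net in the unit sphere of $\bbC^m$.

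	The proof also yields a stronger conclusion: the essential spectral radius is at most $\theta$ times the spectral radius, for an explicit $\theta<1$ which depends on $p$ and $q$ alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Banach space, with spectral radius $r(T)$. Its \emph{essential spectral radius} $\sprEss(T)$ is the radius of the smallest closed disc about $0$ outside of which the spectrum consists only of poles of the resolvent with finite algebraic multiplicity. This note gives an elementary proof of the following theorem, in which $p'$ and $q'$ are the exponents conjugate to $p$ and $q$.

\begin{theorem} \label{thm:main}
	Let $(\Omega,\mu)$ be a finite measure space, let $1<p<q<\infty$, and let $T$ be a positive linear operator on $L^p(\mu)$ whose range is contained in $L^q(\mu)$. Then
	\begin{align} \label{eq:main}
		\sprEss(T) \le \theta \, r(T), \qquad \text{where} \quad
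		\theta = \theta(p,q) :=
		\begin{cases}
			\sqrt{p/q} & \text{if } p \le 2, \\
			\sqrt{q'/p'} & \text{if } p > 2.
		\end{cases}
	\end{align}
	In particular, if $T$ is power-bounded, then $\sprEss(T) \le \theta < 1$.
\end{theorem}

An operator is \emph{positive} if it maps non-negative functions to non-negative functions, and the condition on the range of $T$ is known as \emph{hyperboundedness}. \emph{Power-boundedness}, i.e.\ $\sup_n \norm{T^n}<\infty$, enters only through its consequence $r(T) \le 1$. That $\sprEss(T)<1$ in this case is the main theorem of Gl\"uck's paper \cite[Theorem~1.1]{Glueck}.

\subsection*{History and related work}

Simon and H{\o}egh-Krohn \cite{SimonHoeghKrohn} asked whether every self-adjoint, ergodic and hyperbounded Markov operator on $L^2$ has a spectral gap. Miclo \cite{Miclo} showed that it does, by finite approximation and the higher order Cheeger inequalities of Lee, Oveis Gharan and Trevisan \cite{LOT}. Wang \cite{Wang} extended this method.

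For general positive operators, two proofs of $\sprEss(T)<1$ are given in \cite{Glueck}. One deduces it from theorems of Lotz \cite{Lotz} and Mart\'{\i}nez \cite{Martinez}, which rest on ultrapowers and Banach lattice theory. The other shows, by means of the mean ergodic theorem and the representation of abstract $L^p$-spaces, that an ultrapower of $T$ has a finite dimensional fixed space. An argument of Groh and semi-Fredholm theory then deal with the spectral value $1$, and theorems of Niiro--Sawashima and Lin with the rest of the unit circle. A further ultraproduct argument \cite[Theorem~5.1]{Glueck} gives a non-explicit bound for $\sprEss(T)$, which depends among other things on the norm of $T$ from $L^p$ to $L^q$ and on the power bound. Applications to Markov operators were developed by Cohen and Lin \cite{CohenLin}.

The closest precedent for our method lies in harmonic analysis, in the work of Hare \cite{Hare} and of Graham, Hare and Ritter \cite{GHR} on $L^p$-improving measures. For a convolution operator on a compact abelian group, one can iterate the $L^p$--$L^q$ estimate by interpolating with $L^\infty$, and compare the result with Rudin's lower bound of order $\sqrt{s}$ for the $\Lambda(s)$ constant of an infinite set of characters \cite{Rudin}. This leads to bounds of the type~\eqref{eq:main} for the Fourier coefficients at infinity. We follow this strategy, but without a group, a basis of eigenfunctions, or a given bound on $L^\infty$.

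\subsection*{Method and organisation of the paper}

The proof combines three observations. After rescaling and a change of density, $T$ becomes an operator $S$ with $S\one \le \one$. By Jensen's inequality, $S^n$ then maps $L^p$ into $L^{p(q/p)^n}$, with a bound independent of $n$. Finally, an operator of norm $C$ from $L^2$ to $L^{2m}$ is, as an operator on $L^2$, within $10C/\sqrt{m}$ of a finite rank operator. None of the tools from the earlier proofs listed above is needed.

Each of the three devices is classical. The first is Doob's $h$-transform, and the second is an iteration of Moser type. The third is a finite version of the argument behind Grothendieck's theorem on subspaces of $L^p$ which consist of bounded functions \cite{Grothendieck}; we prove it with a net, as is customary in the local theory of Banach spaces \cite{FLM}. Our contribution is to combine them into a proof of Theorem~\ref{thm:main}.

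Sections~\ref{section:finite-rank} and~\ref{section:proof} contain the entire proof. In Section~\ref{section:variations} we deduce the two generalisations of the main theorem which are pointed out in the introduction of \cite{Glueck}, and Section~\ref{section:remarks} comments on the constant $\theta$ and on the scope of the method.

\subsection*{Preliminaries}

Scalars are complex. A positive operator $T$ between $L^p$-spaces is bounded and satisfies $\modulus{Tf} \le T\modulus{f}$. On a probability space the norms $\norm{\cdot}_s$ increase with $s$.

Write $\norm{T}_{\ess}$ for the distance from $T$ to the compact operators. From spectral theory we use only the standard formulas
\begin{align} \label{eq:gelfand}
	r(T) = \lim_{n \to \infty} \norm{T^n}^{1/n}
	\qquad \text{and} \qquad
	\sprEss(T) = \lim_{n \to \infty} \norm{T^n}_{\ess}^{1/n},
\end{align}
valid for every bounded operator on a Banach space. The second one is the spectral radius formula in the Calkin algebra; see \cite{Nussbaum}. If $A: X \to Y$ and $B: Y \to X$ are bounded, then~\eqref{eq:gelfand} and the identity $(AB)^{n+1} = A(BA)^nB$ give
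\begin{align} \label{eq:swap}
	r(AB) = r(BA) \qquad \text{and} \qquad \sprEss(AB) = \sprEss(BA).
\end{align}
In particular, both radii are invariant under similarity. By~\eqref{eq:gelfand} they are also the same for an operator on a reflexive space and for its adjoint.

\section{Finite rank approximation via high moments} \label{section:finite-rank}

The following lemma supplies all the compactness that we need. It does not involve positivity.

\begin{lemma} \label{lem:finite-rank}
	Let $\nu$ be a probability measure, let $m \ge 1$ be an integer, and let $A$ be a linear operator on $L^2(\nu)$ such that $\norm{Au}_{2m} \le C\norm{u}_2$ for all $u$. Then there is an orthogonal projection $P$ of rank less than $m$ such that
	\begin{align*}
		\norm{A(1-P)}_{L^2 \to L^2} \le \frac{10\,C}{\sqrt{m}}.
	\end{align*}
\end{lemma}

\begin{proof}
	Let $Z$ be a maximal subset of the Euclidean unit sphere of $\bbC^m$ whose points have mutual distances larger than $1/2$. The balls of radius $1/4$ about these points are disjoint and lie in a ball of radius $5/4$. Comparing volumes in $\bbR^{2m}$, we see that $Z$ has at most $5^{2m}$ elements. By maximality every unit vector is within $1/2$ of a point of $Z$, so
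	\begin{align*}
		\modulus{w} \le 2 \max_{z \in Z} \Big\lvert \sum_{i=1}^m \overline{z_i}\, w_i \Big\rvert \qquad \text{for all } w \in \bbC^m.
	\end{align*}
	Let $u_1,\dots,u_m \in L^2(\nu)$ be orthonormal. We use Jensen's inequality, and then the above estimate pointwise for $w = (Au_1,\dots,Au_m)$:
	\begin{align*}
		\Big( \sum_{i=1}^m \norm{Au_i}_2^2 \Big)^m
		&\le \int \Big( \sum_{i=1}^m \modulus{Au_i}^2 \Big)^m \dx\nu \\
		&\le 2^{2m} \sum_{z \in Z} \Big\lVert A \sum_{i=1}^m \overline{z_i}\, u_i \Big\rVert_{2m}^{2m}
		\le (10\,C)^{2m}.
	\end{align*}
	Thus $\sum_i \norm{Au_i}_2^2 \le (10\,C)^2$. Consequently, an orthonormal system all of whose members $u$ satisfy $\norm{Au}_2 > 10\,C/\sqrt{m}$ has fewer than $m$ members. Take a maximal such system, possibly empty, and let $P$ be the orthogonal projection onto its span. Then $\norm{Au}_2 \le 10\,C/\sqrt{m}$ for every unit vector $u \in \ker P$.
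\end{proof}

\section{The essential spectral radius of hyperbounded operators} \label{section:proof}

Besides Lemma~\ref{lem:finite-rank}, the proof of Theorem~\ref{thm:main} uses the fact that hyperboundedness of a sub-Markov operator can be iterated at a bounded total cost.

\begin{lemma} \label{lem:iteration}
	Let $\nu$ be a probability measure, let $1<p<q<\infty$ and put $\kappa := q/p$. Let $S$ be a positive operator on $L^p(\nu)$ with range in $L^q(\nu)$ and with $S\one \le \one$. Then there is a constant $C$ such that
	\begin{align*}
		\norm{S^n u}_{p\kappa^n} \le C \norm{u}_p \qquad \text{for all } n \ge 1 \text{ and } u \in L^p(\nu).
	\end{align*}
\end{lemma}

\begin{proof}
	The closed graph theorem provides $K \ge 1$ with $\norm{Su}_q \le K\norm{u}_p$ for all $u \in L^p(\nu)$. Let $a \ge 1$ and $u \in L^{ap}(\nu)$. For $x \ge 0$, the number $x^a$ is the supremum of the tangents $at^{a-1}x - (a-1)t^a$ over all rational $t>0$. Since $S$ is positive and $S\one \le \one$, we have $S(\modulus{u}^a) \ge at^{a-1}S\modulus{u} - (a-1)t^a$ almost everywhere for each such $t$. Taking the supremum gives Jensen's inequality $S(\modulus{u}^a) \ge (S\modulus{u})^a \ge \modulus{Su}^a$. Hence
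	\begin{align*}
		\norm{Su}_{a\kappa p} = \norm{\,\modulus{Su}^a}_q^{1/a} \le \norm{S(\modulus{u}^a)}_q^{1/a} \le K^{1/a} \norm{u}_{ap}.
	\end{align*}
	Applying this successively with $a = 1,\kappa,\dots,\kappa^{n-1}$, we obtain the claim with $C := K^{1+\kappa^{-1}+\kappa^{-2}+\cdots} < \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We may suppose that $\mu(\Omega)>0$. Put $\kappa := q/p$. \smallskip

	(1) \emph{Change of density.} Fix $\rho > r(T)$ and set $h := \sum_{n=0}^\infty \rho^{-n}T^n\one \in L^p(\mu)$. Then $h \ge \one$ and $Th \le \rho h$. Let $\nu$ be the probability measure proportional to $h^p\mu$. Multiplication by $h$ is an isomorphism from $L^p(\nu)$ onto $L^p(\mu)$, so
	\begin{align*}
		Su := \frac{T(hu)}{\rho h}
	\end{align*}
	defines a positive operator on $L^p(\nu)$ which is similar to $T/\rho$. We have $S\one \le \one$. Moreover, the range of $S$ lies in $L^q(\nu)$, because $h \ge \one$ implies $\modulus{Su}^q h^p \le \rho^{-q}\modulus{T(hu)}^q$. Let $C$ be the constant which Lemma~\ref{lem:iteration} gives for $S$. \smallskip

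	(2) \emph{The case $p \le 2$.} All norms in this step refer to $\nu$. Fix $k \ge 1$ with $p\kappa^k \ge 2$, so that $S^k$ maps $L^p(\nu)$ into $L^2(\nu)$ with norm at most $C$. Let $n \ge k$. The integer $m := \lfloor p\kappa^n/2 \rfloor \ge 1$ satisfies $m \ge \kappa^n/4$, and
	\begin{align*}
		\norm{S^n u}_{2m} \le C\norm{u}_p \le C \norm{u}_2 \qquad \text{for } u \in L^2(\nu).
	\end{align*}
	Let $P$ be the projection which Lemma~\ref{lem:finite-rank} gives for the restriction of $S^n$ to $L^2(\nu)$. Then $S^nPS^k$ is a bounded finite rank operator on $L^p(\nu)$, and for all $u \in L^p(\nu)$,
	\begin{align*}
		\norm{(S^{n+k} - S^nPS^k)u}_p
		&\le \norm{S^n(1-P)S^ku}_2 \\
		&\le \frac{10\,C}{\sqrt{m}} \norm{S^ku}_2
		\le 20\,C^2 \kappa^{-n/2} \norm{u}_p.
	\end{align*}
	So $\norm{S^{n+k}}_{\ess} \le 20\,C^2\kappa^{-n/2}$ for all $n \ge k$, and~\eqref{eq:gelfand} yields $\sprEss(S) \le \kappa^{-1/2}$. This means that $\sprEss(T) \le \rho\sqrt{p/q}$. Now let $\rho \downarrow r(T)$. \smallskip

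	(3) \emph{The case $p>2$.} Write $T = JR$, where $R$ is $T$ viewed as a map from $L^p(\mu)$ to $L^q(\mu)$ and $J: L^q(\mu) \to L^p(\mu)$ is the inclusion. The adjoint $J'$ is the inclusion of $L^{p'}(\mu)$ into $L^{q'}(\mu)$. Hence $U := (RJ)' = J'R'$ is a positive operator on $L^{q'}(\mu)$ with range in $L^{p'}(\mu)$. As $1<q'<p'<2$, the case already proved gives $\sprEss(U) \le \sqrt{q'/p'}\; r(U)$. By duality and~\eqref{eq:swap}, we have $r(U) = r(T)$ and $\sprEss(U) = \sprEss(T)$.
\end{proof}

\section{Variations} \label{section:variations}

\subsection{Hyperbounded powers}

The next result sharpens \cite[Corollary~2.4]{Glueck}, which was obtained there from the theorem of Mart\'{\i}nez.

\begin{corollary} \label{cor:powers}
	Let $\mu$ be a finite measure and $1<p<q<\infty$. If $T$ is a positive operator on $L^p(\mu)$ and the range of $T^N$ lies in $L^q(\mu)$ for some $N \ge 1$, then $\sprEss(T) \le \theta(p,q)^{1/N}\, r(T)$.
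\end{corollary}

\begin{proof}
	Apply Theorem~\ref{thm:main} to $T^N$ and use~\eqref{eq:gelfand}.
\end{proof}

\subsection{Arbitrary measure spaces}

In \cite[Theorem~4.1]{Glueck} the inclusion of $L^q$ into $L^p$ is replaced with a \emph{lattice homomorphism}, that is, a linear map $j$ with $\modulus{jf} = j\modulus{f}$. For $p<q$ this situation reduces to Theorem~\ref{thm:main}. For $q<p$ it reduces to Pitt's theorem, by which every bounded operator $\ell^p(I) \to \ell^q(I)$ is then compact. (See \cite[Theorem~2.1.4]{AlbiacKalton} for countable $I$. The general case follows, since a sequence of vectors and their images involve only countably many coordinates.)

\begin{corollary} \label{cor:lattice}
	Let $\mu_1,\mu_2$ be arbitrary measures, let $p,q \in (1,\infty)$, and let $j: L^q(\mu_2) \to L^p(\mu_1)$ be a lattice homomorphism. Let $T$ be a positive operator on $L^p(\mu_1)$ whose range is contained in that of $j$.
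	\begin{enumerate}
		\item[(a)] If $p<q$, then $\sprEss(T) \le \theta(p,q)\, r(T)$.
		\item[(b)] If $q<p$, then $T^2$ is compact, so $\sprEss(T)=0$.
	\end{enumerate}
\end{corollary}

\begin{proof}
	(a) For $0 \le f,g \in L^q(\mu_2)$, the function $(f^p+g^p)^{1/p}$ is the supremum of $sf+tg$ over all rational $s,t \ge 0$ with $s^{p'}+t^{p'} \le 1$. As $j$ is continuous and preserves finite suprema, it maps this function to $((jf)^p+(jg)^p)^{1/p}$. Therefore $v \mapsto \norm{j(v^{1/p})}_p^p$ is additive and positively homogeneous on the positive cone of $L^{q/p}(\mu_2)$, and so it extends to a positive linear functional. We write the function in $L^{q/(q-p)}(\mu_2)$ which represents this functional as $b^{q-p}$, where $0 \le b \in L^q(\mu_2)$. Thus
	\begin{align*}
		\norm{jf}_p^p = \int \modulus{f}^p\, b^{q-p} \dx\mu_2 \qquad \text{for all } f \in L^q(\mu_2).
	\end{align*}
	The measure $\nu := b^q\mu_2$ is finite. The displayed identity shows that the map $u \mapsto j(bu)$ on $L^q(\nu)$ extends to an isometric lattice homomorphism $V: L^p(\nu) \to L^p(\mu_1)$. It also shows that $j$ annihilates all functions supported in $\{b=0\}$, so the range of $j$ equals $V(L^q(\nu))$. Hence $B := V^{-1}T$ is positive and has its range in $L^q(\nu)$. Theorem~\ref{thm:main} applies to $BV$, and~\eqref{eq:swap} transfers the conclusion to $T = VB$. \smallskip

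	(b) Let $M$ be a set of finite $\mu_2$-measure which contains no atom, and split it into $n$ parts of equal measure. Since $j$ preserves disjointness,
	\begin{align*}
		\norm{j\one_M}_p^p \le n \norm{j}^p \big(\mu_2(M)/n\big)^{p/q} \to 0 \qquad \text{as } n \to \infty.
	\end{align*}
	So $j\one_M=0$. Let $(e_i)_{i \in I}$ be the distinct normalised indicator functions of atoms of finite measure which satisfy $je_i \neq 0$. The support of any $f \in L^q(\mu_2)$ is $\sigma$-finite, hence the union of an atomless part and countably many atoms. It follows that $jf = \sum_i a_i\, je_i$ for some $a \in \ell^q(I)$.

	As the $je_i$ are disjoint, $Va := \sum_i a_i\, je_i/\norm{je_i}_p$ defines an isometry $V: \ell^p(I) \to L^p(\mu_1)$. As $\norm{je_i}_p \le \norm{j}$, the range of $j$ is contained in $V(\ell^q(I))$. Put $B := V^{-1}T$. Then $BV$ maps $\ell^p(I)$ into $\ell^q(I)$, so it is compact by the closed graph theorem and Pitt's theorem. Hence $T^2 = V(BV)B$ is compact.
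\end{proof}

Corollary~\ref{cor:lattice} also contains the uniform estimate \cite[Theorem~5.1]{Glueck}, and it shows that the constant in that theorem can be chosen to depend on $p$ and $q$ only.

\section{Concluding remarks} \label{section:remarks}

\subsection{The size of the constant}

Consider the noise operator on $\{-1,1\}^{\bbN}$ with the uniform product measure, which multiplies each Walsh function of degree $d$ by $\lambda^d$. For $\lambda = \sqrt{(p-1)/(q-1)}$ this is a Markov operator which maps $L^p$ into $L^q$, by Bonami's inequality \cite{Bonami}, and $\lambda$ is an eigenvalue of infinite multiplicity. So no constant smaller than $\sqrt{(p-1)/(q-1)}$ can replace $\theta$ in~\eqref{eq:main}. For $p=2$, our constant is therefore within a factor $\sqrt{2}$ of the best one. We do not claim that it is optimal.

It is remarked in \cite[Section~5]{Glueck} that the essential spectral radius can be arbitrarily close to $1$ in the power-bounded case. By Theorem~\ref{thm:main}, this requires the exponents to vary. Isolated eigenvalues, in contrast, can approach $1$ for fixed $p$ and $q$, as Markov chains with two states already show.

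\subsection{Scope of the method}

Lemma~\ref{lem:iteration} uses both positivity and a gain in the exponent. Our argument thus does not cover the variants of the main theorem for uniformly $p$-integrable operators \cite[Corollary~2.3]{Glueck} and for non-positive contractions \cite[Theorem~4.5]{Glueck}.

\begin{thebibliography}{99}

\bibitem{AlbiacKalton}
F.~Albiac and N.~J. Kalton,
\emph{Topics in Banach space theory},
Graduate Texts in Mathematics 233, Springer, New York, 2006.

\bibitem{Bonami}
A.~Bonami,
\emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$},
Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), no.~2, 335--402.

\bibitem{CohenLin}
G.~Cohen and M.~Lin,
\emph{$L^2$-quasi-compact and hyperbounded Markov operators},
arXiv:2206.08003.

\bibitem{FLM}
T.~Figiel, J.~Lindenstrauss and V.~D. Milman,
\emph{The dimension of almost spherical sections of convex bodies},
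Acta Math. \textbf{139} (1977), 53--94.

\bibitem{Glueck}
J.~Gl\"uck,
\emph{Spectral gaps for hyperbounded operators},
Adv. Math. \textbf{362} (2020), 106958; arXiv:1802.09422.

\bibitem{GHR}
C.~C. Graham, K.~E. Hare and D.~L. Ritter,
\emph{The size of $L^p$-improving measures},
J. Funct. Anal. \textbf{84} (1989), 472--495.

\bibitem{Grothendieck}
A.~Grothendieck,
\emph{Sur certains sous-espaces vectoriels de $L^p$},
Canad. J. Math. \textbf{6} (1954), 158--160.

\bibitem{Hare}
K.~E. Hare,
\emph{A characterization of $L^p$-improving measures},
Proc. Amer. Math. Soc. \textbf{102} (1988), 295--299.

\bibitem{LOT}
J.~R. Lee, S.~Oveis Gharan and L.~Trevisan,
\emph{Multi-way spectral partitioning and higher-order Cheeger inequalities},
Proceedings of STOC 2012, 1117--1130.

\bibitem{Lotz}
H.~P. Lotz,
\emph{Positive linear operators on $L^p$ and the Doeblin condition},
in: Aspects of positivity in functional analysis, North-Holland Math. Stud. 122, North-Holland, Amsterdam, 1986, 137--156.

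\bibitem{Martinez}
J.~Mart\'{\i}nez,
\emph{The essential spectral radius of dominated positive operators},
Proc. Amer. Math. Soc. \textbf{118} (1993), 419--426.

\bibitem{Miclo}
L.~Miclo,
\emph{On hyperboundedness and spectrum of Markov operators},
Invent. Math. \textbf{200} (2015), 311--343.

\bibitem{Nussbaum}
R.~D. Nussbaum,
\emph{The radius of the essential spectrum},
Duke Math. J. \textbf{37} (1970), 473--478.

\bibitem{Rudin}
W.~Rudin,
\emph{Trigonometric series with gaps},
J. Math. Mech. \textbf{9} (1960), 203--227.

\bibitem{SimonHoeghKrohn}
B.~Simon and R.~H{\o}egh-Krohn,
\emph{Hypercontractive semigroups and two dimensional self-coupled Bose fields},
J. Funct. Anal. \textbf{9} (1972), 121--180.

\bibitem{Wang}
F.-Y. Wang,
\emph{Criteria of spectral gap for Markov operators},
J. Funct. Anal. \textbf{266} (2014), 2137--2152; arXiv:1305.4460.

\end{thebibliography}

\end{document}
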